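\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Vu}{\mathcal{V}_u}
\newcommand{\oW}{\overline{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Uniform covolumes, towers and limits of lattices for Davis complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
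Let $G$ be the automorphism group of the Davis complex of a Coxeter system $(W,S)$. Assuming only that $G$ is nondiscrete, we determine exactly which numbers are covolumes of uniform lattices in $G$. They are the numbers $n/(|A|d^k)$, where $A$ is the group of label-preserving automorphisms of the nerve, and $d$ is the product of the primes which occur as orders of elements of $A$ fixing the star of a vertex. Each of these is the covolume of infinitely many lattices, and of the first term of an infinite tower. For irreducible $W$ we determine all sequences of covolumes of towers of uniform lattices. We also construct nonuniform lattices which are limits of uniform lattices with any prescribed sequence of admissible covolumes. The proofs use a crystallographic quotient of $W\rtimes A$ in which all proper special subgroups become finite, and an operation on coset spaces which we call switching.
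\end{abstract}

\section{Introduction}

A discrete subgroup $\G$ of a locally compact group $G$ is a \emph{lattice} when its \emph{covolume} $\mu(\G\bs G)$, computed from a Haar measure $\mu$, is finite. Cocompact lattices are called \emph{uniform}, and a \emph{tower} is an infinite strictly increasing sequence of lattices. We are concerned with three questions.
\begin{enumerate}
\item Which numbers belong to the set $\Vu(G)$ of covolumes of uniform lattices?
\item Are there nonuniform lattices, and can they be approximated by uniform ones?
\item Are there towers, and with which covolumes?
\end{enumerate}

In a noncompact simple Lie group covolumes are bounded away from zero, by the theorem of Kazhdan--Margulis, so there are no towers. The automorphism group of a regular tree of valence at least $3$ behaves quite differently. It contains towers (Bass--Kulkarni~\cite{BK}) and nonuniform lattices of every covolume (Bass--Lubotzky~\cite{BL}), and its set $\Vu$ was computed by Levich and Rosenberg~\cite{Ro}. Thomas proved analogous results for right-angled buildings~\cite{Th1}, and found a restriction on the denominators of uniform covolumes for general polyhedral complexes~\cite{Th2}. Farb--Hruska--Thomas~\cite[Section~6.4]{FHT} ask which numbers satisfying this restriction actually occur, and for how many lattices.

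We study these questions for $G=\Aut(\Sigma)$, where $\Sigma$ is the Davis complex of a Coxeter system $(W,S)$ with nerve $L$. The closest earlier result is the Main Theorem of Thomas~\cite{Th3}. It gives a nonuniform lattice in $G$ which is not finitely generated, and uniform lattices whose covolumes converge to its covolume. It assumes that $L$ has two automorphisms, each fixing the star of a vertex moved by the other, together with conditions on the orbits of these vertices and a ``halvability'' condition, which forces all labels at these vertices to be even. For certain systems with at least three free generators, Sercombe~\cite{Se} obtained uniform covolumes with large prime powers in their denominators. He also reports a construction by White of small covolumes for another family, and asks whether $\Vu(G)$ is nondiscrete whenever $G$ is.

To state our results, let $A$ be the group of label-preserving automorphisms of $L$. For $s\in S$ let $A_s\le A$ be the subgroup which fixes the star of $s$ pointwise. Let $d$ be the product of the primes dividing at least one of the orders $|A_s|$. By Haglund--Paulin~\cite{HP} and White~\cite{Wh}, $G$ is nondiscrete if and only if $d>1$. Put
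\[
\cR=\left\{\frac{n}{|A|\,d^{\,k}}\ \middle|\ n,k\in\Z,\ n\ge1,\ k\ge0\right\}.
\]
As in~\cite{Th3}, we normalise $\mu$ so that $W$ has covolume $1$.

\begin{maintheorem}
Let $(W,S)$ be any Coxeter system for which $G=\Aut(\Sigma)$ is nondiscrete. Then:
\begin{enumerate}
\item $\Vu(G)=\cR$.
\item For every real $v>0$ there is a nonuniform lattice $\G<G$ of covolume $v$, not finitely generated, with the following property. For every sequence $(u_j)$ in $\cR$ there are uniform lattices $\G_j$ with $\mu(\G_j\bs G)=u_j$ which converge to $\G$ in the Chabauty topology.
\item Each $\G_j$ may be chosen to be commensurable with $W$, and to be the first term of a tower of uniform lattices.
\end{enumerate}
\end{maintheorem}

Since $\cR$ is dense in $(0,\infty)$, we may take $u_j\to v$. So the conclusions of~\cite{Th3} hold for every nondiscrete $G$, and Sercombe's question has a positive answer. The remaining hypothesis is necessary: if $G$ is discrete then its lattices are its subgroups of finite index, and it has neither nonuniform lattices nor towers. The proof also gives the following two statements. The first, together with part~(1), answers the question of Farb--Hruska--Thomas for Davis complexes with nondiscrete automorphism group.

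\begin{corollary}\label{c:many}
If $G$ is nondiscrete, every $u\in\cR$ is the covolume of infinitely many pairwise non-isomorphic uniform lattices.
\end{corollary}

\begin{theorem}\label{t:towers}
Suppose that $G$ is nondiscrete and $(W,S)$ is irreducible. Then there are uniform lattices $\G_u$, one for each $u\in\cR$, such that $\mu(\G_u\bs G)=u$ and
\[
\G_u\le\G_{u'}\iff u/u'\in\Z .
\]
Hence $u_1,u_2,\dots$ is the sequence of covolumes of a tower of uniform lattices if and only if every $u_i$ is in $\cR$ and every $u_i/u_{i+1}$ is an integer greater than $1$.
\end{theorem}

Examples are given in Section~\ref{s:examples}. For instance, if $L$ is the Petersen graph with all labels equal, then the uniform covolumes are exactly the numbers $n/(15\cdot2^k)$. We also show there that Theorem~\ref{t:towers} fails for some reducible systems.

Our lattices are built from actions of the group $E=W\rtimes A$, which is a lattice of covolume $1/|A|$. In Section~\ref{s:switch} we introduce \emph{switching}, which changes an action of $E$ on a set $X$ into a new one. An automorphism of the old action need not respect the new one. However, if it does so up to errors in the groups $A_s$, then it lifts to an automorphism of $\Sigma$ (Theorem~\ref{t:lift}). This takes the place of the group actions on complexes of groups in~\cite{Th3}.

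The main difficulty is to obtain every element of $\cR$. If one works with torsion-free subgroups of $E$, or inside $W$, then the primes which divide $|A|$ but not $d$ are lost from the denominators. We need instead transitive actions of $E$ itself, of every large degree, which can all be attached to one another. But $A$ need not preserve any splitting of $W$, and the images of a splitting under $A$ may cross. We deal with this by mapping $E$ onto an infinite crystallographic group in which every proper special subgroup has finite image (Proposition~\ref{p:cryst}). In this quotient a switching is a local operation, and a flux computation shows that it preserves connectedness. Dilations then give actions of coprime degrees with the same local structure.

Several ideas are borrowed. The joining of coset diagrams along handles goes back to Higman and Conder~\cite{Co}; see also~\cite{Ev,NPR}. The involutions in the proof of Proposition~\ref{p:cryst} are a version of the canonical completion of Haglund--Wise~\cite{HW} (compare Buran~\cite{Bu}), and the dilations are those of Epstein--Shub~\cite{ES}. Applying an element of $A_s$ to only part of $\Sigma$ is the mechanism of~\cite{HP,Wh}. The branching pattern in Section~\ref{ss:nonuniform} is modelled on that of~\cite{Th3}. The use of a digit expansion to prescribe a covolume, and of a shift to build towers, follow the case of trees~\cite{BL,BK}.

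\section{Background}

We fix notation for Davis complexes in Section~\ref{ss:davis}, and describe $G$ as a group of permutations of $E$. In Section~\ref{ss:lattices} we discuss lattices and prove the easy inclusion $\Vu(G)\subseteq\cR$. Section~\ref{ss:crystback} recalls what we need about crystallographic groups.

\subsection{Davis complexes and frames}\label{ss:davis}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $m_{st}$ be the order of $st$. For $T\subseteq S$, the \emph{special subgroup} $W_T$ is generated by $T$. We put
\[
\lk(s)=\{t\in S-\{s\}\mid m_{st}<\infty\},\qquad \st(s)=\lk(s)\cup\{s\}.
\]
Thus $A$ is the group of permutations of $S$ preserving the $m_{st}$, and $A_s$ is the pointwise stabiliser of $\st(s)$. In $E=W\rtimes A$ we have $asa^{-1}=a(s)$, so $A_s$ centralises $W_{\st(s)}$. The system is \emph{irreducible} if its Coxeter diagram, in which $s$ and $t$ are adjacent when $m_{st}\ge3$, is connected.

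We give $\Sigma$ its cellulation by Coxeter polytopes~\cite[Chapter~7]{D}. Its vertex set is $W$, its $1$--skeleton is the Cayley graph, and it has one cell for each coset $wW_T$ with $W_T$ finite. By $G=\Aut(\Sigma)$ we mean the automorphism group of this cell complex, with the compact-open topology. The complex described in~\cite{Th3} is the barycentric subdivision, and our vertices are the vertices of type $\emptyset$ on which covolumes are counted there.

We call the elements of $E$ \emph{frames}. The frame $wa$ should be pictured as the vertex $w$ with a relabelling of the edges at $w$.

\begin{lemma}\label{l:frames}
The group $G$ may be identified with the group of permutations $g$ of $E$ such that
\begin{equation}\label{e:frames}
g(ea)=g(e)a\quad\text{and}\quad g(es)\in g(e)sA_s\qquad(e\in E,\ a\in A,\ s\in S).
\end{equation}
Its action on vertices is the induced action on $E/A=W$.
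\end{lemma}

\begin{proof}
An automorphism $g$ of the Cayley graph determines permutations $\sigma(w)$ of $S$: the edge labelled $s$ at $w$ is sent to the edge labelled $\sigma(w)(s)$ at $g(w)$. The $2$--cells of $\Sigma$ are $2m_{st}$--gons with edges labelled alternately by $s$ and $t$. So if $g\in G$, then
\begin{equation}\label{e:local}
\sigma(w)\in A\quad\text{and}\quad\sigma(ws)\in\sigma(w)A_s\qquad(w\in W,\ s\in S).
\end{equation}
Conversely, suppose~\eqref{e:local} holds and $W_T$ is finite. Then the restriction of $\sigma(\cdot)$ to $T$ is constant on $wW_T$, so $g(wW_T)=g(w)W_{\sigma(w)T}$. Hence $g\in G$. Now let $g$ act on frames by $wa\mapsto g(w)\sigma(w)a$. Every permutation of $E$ commuting with the right action of $A$ has this form for a unique permutation $g$ of $W$ and function $\sigma:W\to A$. The second condition in~\eqref{e:frames} says precisely that $g$ is a graph automorphism with local permutations $\sigma(w)$ satisfying~\eqref{e:local}.
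\end{proof}

In particular $E\le G$, acting by left multiplication, and $G=E$ if $d=1$.

\subsection{Lattices and their limits}\label{ss:lattices}

Stabilisers of frames are compact and open in $G$, so a subgroup $\G$ is discrete if and only if its frame stabilisers are finite. In that case Serre's formula (see~\cite[Chapter~1]{BL}) gives
\begin{equation}\label{e:serre}
\mu(\G\bs G)=\sum_{w\in\G\bs W}\frac1{|\G_w|}=\frac1{|A|}\sum_{e\in\G\bs E}\frac1{|\G_e|},
\end{equation}
the second equality holding because there are $|A|$ frames at each vertex. A discrete subgroup is a uniform lattice exactly when these sums have finitely many terms. The next lemma sharpens~\cite[Theorem~2]{Th2} in the case of Davis complexes.

\begin{lemma}\label{l:necessary}
If an element of $G$ of prime order $p$ fixes a frame, then $p\mid d$. Consequently $\Vu(G)\subseteq\cR$.
\end{lemma}

\begin{proof}
Let $g$ be such an element. Its set of fixed frames is nonempty, proper and invariant under right multiplication by $A$. So there are $e\in E$ and $s\in S$ with $g(e)=e$ and $g(es)=es\alpha$, where $1\ne\alpha\in A_s$. Then $g^i(es)=es\alpha^i$ for all $i$, and $\alpha$ has order $p$. The second statement follows from Cauchy's theorem and~\eqref{e:serre}.
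\end{proof}

Since $G$ has a basis of compact open sets, closed subgroups $\G_j$ converge to $\G$ in the \emph{Chabauty topology} if and only if the following holds: for each compact open $O\subseteq G$ and all large $j$, the group $\G_j$ meets $O$ exactly when $\G$ does. Let $E(r)$ be the ball of radius $r$ about $1$ in $E$, for the generating set $S\cup A$, and put
\[
\G[r]=\{\,g|_{E(r)}\mid g\in\G,\ g(1)\in E(r)\,\}.
\]
For any given $O$ and all large $r$, the set $\G[r]$ determines whether $\G$ meets $O$.

\subsection{Crystallographic groups}\label{ss:crystback}

A \emph{crystallographic group} is a discrete cocompact group $Q$ of isometries of $\R^m$. By Bieberbach's theorem, its translations form a lattice $\Lambda\subset\R^m$ of finite index in $Q$. If $m\ge2$ then $Q$ has one end: a set of vertices with finite edge boundary in a Cayley graph of $Q$ is finite or has finite complement.

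Every finitely generated virtually abelian group maps onto a crystallographic group with finite kernel. Indeed, it is an extension of a finite group $F$ by some $\Z^m$. As $H^2(F;\R^m)=0$, it embeds in $\R^m\rtimes F$, and this group acts on $\R^m$ by isometries of an $F$--invariant inner product.

\section{Switchings and their symmetries}\label{s:switch}

The result of this section is the following theorem, which holds for every Coxeter system. Its terms are defined in Section~\ref{ss:defs}, and it is proved in Sections~\ref{ss:cocycle} and~\ref{ss:lifted}.

\begin{theorem}\label{t:lift}
Let $(\tau_s)$ be a switching of an $E$--set $X$ such that the switched action $*$ is transitive. Fix $x_0\in X$, and let $E_0\le E$ be its stabiliser for the switched action. For each group $H$ of symmetries of the switching there is a subgroup $\G(H)\le G$ and an exact sequence
\[
1\to E_0\to\G(H)\to H\to1,
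\]
with the following properties.
\begin{enumerate}
\item If $H'\le H$ then $\G(H')$ is the preimage of $H'$ in $\G(H)$.
\item If $H$ commutes with every $\tau_s$ then $\G(H)\le E$.
\item If $H$ has finite point stabilisers then $\G(H)$ is discrete, and
\[
\mu(\G(H)\bs G)=\frac1{|A|}\sum_{x\in H\bs X}\frac1{|H_x|}.
\]
In this case $\G(H)$ is a uniform lattice if and only if $H\bs X$ is finite.
\end{enumerate}
\end{theorem}

\subsection{Definitions and notation}\label{ss:defs}

An \emph{$E$--set} is a set with a right action of $E$. Its automorphisms are written on the left.

\begin{definition}
A \emph{switching} of an $E$--set $X$ is a family $(\tau_s)_{s\in S}$ of permutations of $X$, written on the right, such that $\tau_s^2=1$ and:
\begin{itemize}
\item[(S1)] $\tau_s$ commutes with every $t\in\lk(s)$;
\item[(S2)] $a^{-1}\tau_sa=\tau_{a^{-1}sa}$ for all $a\in A$; and
\item[(S3)] the supports $\supp\tau_s$ are pairwise disjoint, and their points have trivial stabiliser in $A$.
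\end{itemize}
A \emph{symmetry} of the switching is an automorphism $h$ of the $E$--set $X$ which preserves each $\supp\tau_s$ and satisfies $h(x\tau_s)\in h(x)\tau_sA_s$ for all $x\in X$ and $s\in S$.
\end{definition}

Note that $A_s$ commutes with $\tau_s$, by (S2).

\begin{lemma}\label{l:switched}
The formulas $x*s=x\tau_ss\tau_s$ for $s\in S$, and $x*a=xa$ for $a\in A$, define an action of $E$ on $X$. We call it the \emph{switched action}.
\end{lemma}

\begin{proof}
Each $\tau_ss\tau_s$ has square $1$. Let $t\in\lk(s)$. By (S3), $\theta=\tau_s\tau_t$ equals $\tau_t\tau_s$, and by (S1) we have $\tau_ss\tau_s=\theta s\theta$ and $\tau_tt\tau_t=\theta t\theta$. So the relation $(st)^{m_{st}}=1$ is respected. The relations between $A$ and $S$ are respected by (S2).
\end{proof}

\subsection{The cocycle of a symmetry}\label{ss:cocycle}

Let $h$ be a symmetry. For $s\in S$ and $x\in X$ define $\gamma_s(x)\in A_s$ by
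\[
h(x\tau_s)=h(x)\tau_s\gamma_s(x),\qquad\text{with $\gamma_s(x)=1$ if $x\notin\supp\tau_s$.}
\]
By (S3) this determines $\gamma_s(x)$ uniquely.

\begin{lemma}\label{l:cocycle}
There is a map $\kappa_h:X\times E\to E$ such that, for $a\in A$, $s\in S$ and $e,e'\in E$,
\begin{gather}
\kappa_h(x,a)=a,\qquad\kappa_h(x,s)=s\,\gamma_s(x)\,\gamma_s(x\tau_ss)\in sA_s,\label{e:k1}\\
\kappa_h(x,ee')=\kappa_h(x,e)\,\kappa_h(x*e,e').\label{e:k2}
\end{gather}
Moreover, for symmetries $h$ and $h'$,
\begin{gather}
h(x*e)=h(x)*\kappa_h(x,e),\label{e:k3}\\
\kappa_{h'h}(x,e)=\kappa_{h'}\bigl(h(x),\kappa_h(x,e)\bigr).\label{e:k4}
\end{gather}
\end{lemma}

\begin{proof}
By uniqueness, for $t\in\lk(s)$ and $a\in A$ we have
\[
\gamma_s(x)\gamma_s(x\tau_s)=1,\qquad\gamma_s(xt)=\gamma_s(x),\qquad\gamma_{a^{-1}sa}(xa)=a^{-1}\gamma_s(x)a .
\]
Let $E$ act diagonally on $X\times E$. Since $A_s$ commutes with $\lk(s)$, these identities show that the maps $(x,e)\mapsto(x\tau_s,e\gamma_s(x))$ form a switching of $X\times E$. Define $\kappa_h$ using its switched action:
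\[
(x,1)*e=(x*e,\kappa_h(x,e)).
\]
Then~\eqref{e:k1} is immediate, and~\eqref{e:k2} holds because this action commutes with left multiplication on the second factor.

Given~\eqref{e:k2}, it suffices to check~\eqref{e:k3}, and then~\eqref{e:k4}, for $e\in S\cup A$. Both are clear for $e\in A$. For $e=s\in S$ we have
\[
h(x\tau_ss\tau_s)=h(x)\,\tau_s\gamma_s(x)\,s\,\tau_s\gamma_s(x\tau_ss),
\]
which is~\eqref{e:k3}, as $A_s$ commutes with $s$ and $\tau_s$. If neither $x$ nor $x\tau_ss$ lies in $\supp\tau_s$, then the same is true with $h(x)$ in place of $x$, and both sides of~\eqref{e:k4} equal $s$. Otherwise $x$ has trivial stabiliser in $A_s$, and hence so does $h'h(x)*s$. Both sides of~\eqref{e:k4} lie in $sA_s$, and by~\eqref{e:k3} both carry $h'h(x)$ to $h'h(x*s)$ under the switched action. So they are equal.
\end{proof}

\subsection{The lifted group}\label{ss:lifted}

For $h\in H$ and $f\in E$ with $x_0*f=h(x_0)$, define $g_{h,f}:E\to E$ by
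\begin{equation}\label{e:lift}
g_{h,f}(e)=f\,\kappa_h(x_0,e),
\end{equation}
and let $\G(H)$ be the set of all these maps. By transitivity, every $h\in H$ occurs. By~\eqref{e:k3},
\begin{equation}\label{e:equiv}
x_0*g_{h,f}(e)=h(x_0*e),
\end{equation}
so $g_{h,f}$ determines $h$. By~\eqref{e:k2} and~\eqref{e:k4}, we have $g_{h',f'}\circ g_{h,f}=g_{h'h,f''}$ with $f''=g_{h',f'}(f)$. If $h$ commutes with all $\tau_s$, then $\kappa_h(x,e)=e$ and $g_{h,f}$ is left multiplication by $f$. In particular the maps $g_{1,f}$ form the group $E_0$. Composing $g_{h,f}$ on either side with a map lying over $h^{-1}$ gives an element of $E_0$. Hence $\G(H)$ is a group of permutations of $E$, and we have the exact sequence and properties (1) and (2). By~\eqref{e:k1} and~\eqref{e:k2}, every $g_{h,f}$ satisfies~\eqref{e:frames}, so $\G(H)\le G$.

Finally, the map $e\mapsto x_0*e$ is equivariant by~\eqref{e:equiv}, and $E_0$ acts simply transitively on each of its fibres. It therefore induces a bijection $\G(H)\bs E\to H\bs X$ and isomorphisms $\G(H)_e\cong H_{x_0*e}$. Now (3) follows from~\eqref{e:serre}. This proves Theorem~\ref{t:lift}.

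\section{Proof of the Main Theorem}\label{s:proof}

Until Section~\ref{ss:conclusion} we assume that $(W,S)$ is irreducible and $d>1$. For each prime $p\mid d$, fix $s_p\in S$ and an element $\alpha_p\in A_{s_p}$ of order $p$. At least two generators are moved by $\alpha_p$, and they lie outside $\st(s_p)$. So $\st(s_p)\ne S$ and $|S|\ge3$.

We construct the crystallographic quotient in Section~\ref{ss:cryst}, and use it in Section~\ref{ss:joins} to define a way of joining $E$--sets. The pieces to be joined are made in Section~\ref{ss:pieces}. They are assembled into nonuniform lattices in Section~\ref{ss:nonuniform} and into uniform lattices in Section~\ref{ss:uniform}, where Theorem~\ref{t:towers} is proved. Section~\ref{ss:conclusion} completes the proof for arbitrary systems.

\subsection{A crystallographic quotient}\label{ss:cryst}

\begin{lemma}\label{l:finite}
There is a finite quotient $\oW$ of $W$ such that, for all proper subsets $I,J$ of $S$, the image of the set $W_IW_J$ is not the whole of $\oW$.
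\end{lemma}

\begin{proof}
Take a real vector space with basis $\{\varepsilon_s,\omega_s\mid s\in S\}$, and the symmetric bilinear form given by
\[
(\varepsilon_s,\varepsilon_t)=-2\cos(\pi/m_{st}),\qquad(\varepsilon_s,\omega_t)=-\delta_{st},\qquad(\omega_s,\omega_t)=0 .
\]
Let $s$ act by $x\mapsto x-(\varepsilon_s,x)\varepsilon_s$. If $2\le m_{st}<\infty$, then $\varepsilon_s$ and $\varepsilon_t$ span a positive definite plane. The product $st$ rotates this plane with order $m_{st}$ and fixes its orthogonal complement. So we have a representation of $W$. Its matrices have entries in the ring $\mathcal O$ generated by the algebraic integers $2\cos(\pi/m_{st})$, which is free of finite rank over $\Z$.

Choose $i\in S-I$ and $j\in S-J$, and let $c(w)$ be the coefficient of $\varepsilon_i$ in $w\omega_j$. The group $W_J$ fixes $\omega_j$, and $W_I$ does not change the coefficient of $\varepsilon_i$. So $c$ vanishes on $W_IW_J$. On the other hand, if $j=t_0,t_1,\dots,t_r=i$ is a shortest path in the Coxeter diagram, then
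\[
c(t_r\cdots t_1t_0)=\prod_{k=1}^r2\cos(\pi/m_{t_{k-1}t_k})\ne0 .
\]
Choose an integer $N\ge2$ such that none of these finitely many nonzero numbers lies in $N\mathcal O$, and let $\oW$ be the image of $W$ in the matrices over $\mathcal O/N\mathcal O$.
\end{proof}

\begin{proposition}\label{p:cryst}
There is a homomorphism $\varphi$ from $E$ onto a crystallographic group $Q$ such that $\varphi(W)$ is infinite, while $\varphi(W_T)$ is finite for every proper subset $T$ of $S$.
\end{proposition}

\begin{proof}
Fix $s$ with $\st(s)\ne S$, and put $S_0=\lk(s)$, $S_1=S-\{s\}$ and $S_2=\st(s)$. Let $\oW$ be as in Lemma~\ref{l:finite}. Write $\oW_T$ for the image of $W_T$, and $\oW_i$ for that of $W_{S_i}$. Let $\Theta$ be the finite bipartite graph with edge set $\oW/\oW_0$ and vertex set $\oW/\oW_1\sqcup\oW/\oW_2$, incidence being inclusion. The groups $\oW_1$ and $\oW_2$ generate $\oW$, so $\Theta$ is connected. By Lemma~\ref{l:finite} neither group contains the other, so every vertex has valence at least $2$. Thus $\Theta$ contains a circuit. As $\oW$ is transitive on edges, every edge lies on a circuit.

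Call a closed path \emph{reduced} if no two cyclically consecutive edges are equal. Two reduced closed paths based at the same vertex can be concatenated to a reduced closed path, after reversing the second if necessary. Indeed, let their first and last edges be $a\ne b$ and $a'\ne b'$. If $b=a'$ or $b'=a$, then $b\ne b'$ and $a'\ne a$. By attaching circuits one at a time, we obtain a reduced closed path, of length $n$ say, which traverses every edge. Repeat it periodically. This gives vertices $\theta_i$ and edges $\delta_i$, for $i\in\Z$, with $\delta_i$ joining $\theta_{i-1}$ to $\theta_i$, with $\delta_i\ne\delta_{i+1}$, and with $\theta_i\in\oW/\oW_1$ for even $i$.

For each edge $\delta$, let $\rho_\delta$ be the involution of $\Z$ which exchanges $i-1$ and $i$ whenever $\delta_i=\delta$, and fixes all other integers. Let $W$ act on $\oW\times\Z$ by right multiplication on the first factor. The involution
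\[
(x,i)\tau=(x,\rho_{x\oW_0}(i))
\]
commutes with $S_0$. Each defining relation of $W$ involves only $S_1$ or only $S_2$. So we get a new action of $W$ by letting $w\in W_{S_1}$ act as before and $w\in W_{S_2}$ act as $\tau w\tau$. Let $K_0$ be the kernel of the new action. We make three observations about this action.

First, it commutes with translation by $n$. So $W/K_0$ embeds in the wreath product $\Z\wr\Sym(n|\oW|)$, and is virtually abelian.

Second, it has an infinite orbit. Let $i$ be even. The group $W_{S_1}$ is transitive on $\theta_i\times\{i\}$. Choose $x\in\delta_{i+1}$ and $y\in\delta_{i+2}$. Both lie in $\theta_{i+1}$, so $y=xw$ for some $w\in W_{S_2}$, and then $(x,i)\tau w\tau=(y,i+2)$. Thus all the sets $\theta_i\times\{i\}$ with $i$ even lie in one orbit.

Third, if $T\ne S$ then $W_T$ has finite image. The first coordinates in the $W_T$--orbit of $(x,i)$ lie in $x\oW_T$. Since $\oW_T\oW_0\ne\oW$, some edge $\delta$ is disjoint from $x\oW_T$. Within this orbit the second coordinate is changed only by involutions $\rho_{\delta'}$ with $\delta'\ne\delta$, so it cannot pass between $j-1$ and $j$ when $\delta_j=\delta$. Hence every element of $W_T$ changes second coordinates by less than $n$. Only finitely many such permutations commute with translation by $n$.

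Now $K=\bigcap_{a\in A}aK_0a^{-1}$ is normal in $E$, and $E/K$ is infinite and virtually abelian. Since $A$ permutes the proper subsets of $S$, every proper special subgroup has finite image in $E/K$. Let $Q$ be a crystallographic quotient of $E/K$ with finite kernel.
\end{proof}

We fix $\varphi$ and $Q$, with $Q$ acting on $\R^m$. For $e\in E$, $q\in Q$ and $x\in\R^m$ we abbreviate $q\varphi(e)$ to $qe$ and $\varphi(e)(x)$ to $e(x)$.

\medskip\noindent\textbf{Example.} Let $W$ be the free product of three groups of order $2$, so that $\Sigma$ is the trivalent tree and $A=\Sym(3)$. Adding the relations $(st)^3=1$ gives a quotient as in Proposition~\ref{p:cryst}, namely the symmetry group of the hexagonal tiling.

\begin{lemma}\label{l:conseq}
We have $m\ge2$. If $a\in A$ and $\varphi(a)\in\varphi(W_T)$, then $a$ fixes $S-T$ pointwise. In particular, $\varphi$ is injective on $A$.
\end{lemma}

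\begin{proof}
As $|S|\ge3$, any two elements of $\varphi(S)$ generate a finite group. If $m=1$, all nontrivial elements of $\varphi(S)$ would therefore be the same reflection, and $\varphi(W)$ would be finite. Next suppose $\varphi(a)\in\varphi(W_T)$, and that $t\notin T$ equals $at'a^{-1}$ with $t'\ne t$. Then $\varphi(t)\in\varphi(W_{S-\{t\}})$, so again $\varphi(W)$ would be finite. For the last statement take $T=\emptyset$.
\end{proof}

\subsection{Handles and joins}\label{ss:joins}

Let $s$ be one of the generators $s_p$. Define finite subsets of $Q$ by
\[
\Pi^s=\varphi(W_{\lk(s)}A),\qquad
\Pi^s_t=\{\varphi(ba)\mid b\in W_{\lk(s)},\ a\in A,\ a^{-1}sa=t\}\quad(t\in S).
\]
If $\varphi(ba)=\varphi(b'a')$, then $a'a^{-1}$ fixes $s$ by Lemma~\ref{l:conseq}. So $\Pi^s$ is the disjoint union of the $\Pi^s_t$. Also $\Pi^s_t\,t'=\Pi^s_t$ for $t'\in\lk(t)$, and $\Pi^s_t\,a=\Pi^s_{a^{-1}ta}$ for $a\in A$. Since $A$ acts freely on $Q$, we obtain a switching of the $E$--set $Q\times\Z/2$ by letting $\tau_t$ exchange $(q,0)$ and $(q,1)$ for each $q\in\Pi^s_t$.

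\begin{lemma}\label{l:flux}
The switched action on $Q\times\Z/2$ is transitive.
\end{lemma}

\begin{proof}
We drop the superscript $s$, and put $c(q,t)=\one_{\Pi_t}(q)-\one_{\Pi_t}(qt)$. The switched action is given by $(q,i)*t=(qt,i+c(q,t))$ and $(q,i)*a=(qa,i)$.

Suppose it is not transitive. Then each orbit is the graph of a function $Q\to\Z/2$. So there is a set $Y\subseteq Q$ with $YA=Y$ and
\[
\one_Y(q)-\one_Y(qt)\equiv c(q,t)\pmod 2\qquad(q\in Q,\ t\in S).
\]
The edge boundary of $Y$ is finite and $Q$ has one end, so after passing to the complement we may assume that $Y$ is finite. If $q\in\varphi(W_{\lk(s)})$ and $t\in\lk(s)$, then $q$ and $qt$ lie in $\Pi_s$, hence not in $\Pi_t$, and so $c(q,t)=0$. It follows that $\Pi$ is contained in $Y$ or disjoint from $Y$. Put $\epsilon=1$ or $\epsilon=-1$ accordingly. Now $c(q,t)=1$ implies $q\in\Pi$, and $c(q,t)=-1$ implies $qt\in\Pi$. So the congruence improves to an equality of integers:
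\begin{equation}\label{e:boundary}
\one_Y(q)-\one_Y(qt)=\epsilon\,c(q,t).
\end{equation}

We contradict~\eqref{e:boundary} by computing the flux of a harmonic function. The function $\sum_{t\in S}|x-t(x)|^2$ on $\R^m$ is a sum of squares of affine functions, so it attains its minimum along an affine subspace. This subspace is $A$--invariant, and so contains a point $o$ fixed by $A$. Put $z_t=t(o)-o$. As $t$ acts by an isometry of square $1$, the gradient of $|x-t(x)|^2$ is $4(x-t(x))$. Hence
\begin{equation}\label{e:harmonic}
\sum_{t\in S}z_t=0 .
\end{equation}
The finite groups $\varphi(W_{S-\{s\}})$ and $\varphi(W_{\st(s)})$ have fixed points $y_1$ and $y_2$ respectively. Put $\xi=y_2-y_1$. If $t$ fixes $y$, then $y$ is equidistant from $o$ and $t(o)$, that is, $\langle z_t,y-o\rangle=\frac12|z_t|^2$. Using~\eqref{e:harmonic},
\[
\langle z_s,\xi\rangle=\langle z_s,y_2-o\rangle+\sum_{t\ne s}\langle z_t,y_1-o\rangle=\frac12\sum_{t\in S}|z_t|^2 .
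\]
This is positive, because the infinite discrete group $\varphi(W)$ does not fix $o$.

Define $\psi(q,t)=\langle qt(o)-q(o),\xi\rangle$. Then $\psi(qt,t)=-\psi(q,t)$, and $\sum_t\psi(q,t)=0$ for every $q$, by~\eqref{e:harmonic}. If $q=\varphi(ba)\in\Pi_t$ then $qt=\varphi(bsa)$. Since $a$ fixes $o$, and $b$ fixes $y_1$ and $y_2$, we get $\psi(q,t)=\langle z_s,\xi\rangle$ for all such $q$. Multiply~\eqref{e:boundary} by $\psi(q,t)$ and sum over $q$ and $t$. The result is
\[
0=2\sum_{q\in Y}\sum_{t\in S}\psi(q,t)=2\epsilon\sum_{t\in S}\sum_{q\in\Pi_t}\psi(q,t)=2\epsilon\,|\Pi|\,\langle z_s,\xi\rangle,
\]
a contradiction.
\end{proof}

By Lemma~\ref{l:flux} we may fix a finite set $U\subset Q$ with the following properties, for each $s=s_p$. It contains $\Pi^s$ and $\Pi^sS$, and for each $q\in\Pi^s$ there is a word in $S\cup A$ whose switched action leads from $(q,0)$ to $(q,1)$ without leaving $U\times\Z/2$.

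\begin{definition}
A \emph{handle} in an $E$--set $X$ is an injection $\iota:U\to X$ such that $\iota(qy)=\iota(q)y$ whenever $y\in S\cup A$ and $q,qy\in U$. Handles are \emph{disjoint} if their images are disjoint.
\end{definition}

Suppose we are given a family of pairwise disjoint handles in $X$, grouped into pairs $\{\iota,\iota'\}$, and that each pair has a \emph{type} $s$ which is one of the $s_p$. We call these pairs \emph{joins}. For $t\in S$, let $\tau_t$ exchange $\iota(q)$ and $\iota'(q)$ for every join $\{\iota,\iota'\}$, of type $s$ say, and every $q\in\Pi^s_t$, and let it fix all other points. The properties of the sets $\Pi^s_t$ listed above show that $(\tau_t)$ is a switching of $X$. We call the orbits of the original action \emph{pieces}.

In the example of the trivalent tree, a join cuts an edge in each of two graphs which locally look like the hexagonal tiling, and reconnects the ends crosswise.

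\begin{lemma}\label{l:connected}
If the graph with the pieces as vertices and the joins as edges is connected, then the switched action is transitive. A handle disjoint from those used in the joins is also a handle for the switched action.
\end{lemma}

\begin{proof}
The two handles of a join give an injection $U\times\Z/2\to X$. It respects each step of the switched actions which begins and ends in $U\times\Z/2$. By the choice of $U$, it follows that $x$ and $x\tau_t$ lie in the same switched orbit, for all $x\in X$ and $t\in S$. Hence so do $x$ and $xt=((x\tau_t)*t)\tau_t$. Thus each piece lies in one switched orbit, and joined pieces lie in the same one. The second statement holds because every $\tau_t$ fixes the image of such a handle pointwise.
\end{proof}

\begin{lemma}\label{l:criterion}
Let $H$ be a group of automorphisms of the $E$--set $X$. Suppose that for each $h\in H$ and each join $\{\iota,\iota'\}$ of type $s$, there is a join $\{\eta,\eta'\}$ of type $s$ such that
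\[
h\iota(q)\in\eta(q)A_t\quad\text{and}\quad h\iota'(q)\in\eta'(q)A_t\qquad(t\in S,\ q\in\Pi^s_t).
\]
Then $H$ consists of symmetries.
\end{lemma}

\begin{proof}
The set $\supp\tau_t$ is invariant under $A_t$, hence under $H$. For $x=\iota(q)$ with $q\in\Pi^s_t$, we have $h(x\tau_t)\in\eta'(q)A_t=\eta(q)A_t\tau_t=h(x)\tau_tA_t$. For $x\notin\supp\tau_t$ we have $h(x\tau_t)=h(x)=h(x)\tau_t$.
\end{proof}

\subsection{The pieces}\label{ss:pieces}

We need two kinds of pieces. The first controls numerators of covolumes, and the second supplies symmetries.

\begin{lemma}\label{l:filler}
Let $r\ge1$. For every sufficiently large $n$, there is a transitive $E$--set with exactly $n$ elements and with $r$ disjoint handles.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the translation lattice of $Q$, and let $\ell=[Q:\Lambda]$. Take the images of some point under a set of coset representatives for $\Lambda$, and move the origin to their barycentre. Then $q(0)\in\frac1\ell\Lambda$ for all $q\in Q$. For a positive integer $k\equiv1\pmod\ell$, let $Q_k$ be the group of isometries $x\mapsto k\,q(x/k)$, with $q\in Q$. This isometry differs from $q$ by the translation $(k-1)q(0)\in\Lambda$. So $Q_k$ is a subgroup of $Q$. It has the same linear parts as $Q$ and translation lattice $k\Lambda$, so $Q_k\bs Q$ is a transitive $E$--set with $k^m$ elements.

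Choose points $y_1,\dots,y_{r+2}\in\R^m$ in distinct $Q$--orbits and with trivial stabilisers. For some $\epsilon>0$, the balls $qB(y_i,\epsilon)$ are disjoint for distinct pairs $(q,i)$. The same then holds for the balls $qB(ky_i,k\epsilon)$ with $q\in Q_k$. When $k$ is large, there are translations $\lambda_i\in\Lambda$ such that $\lambda_iq(0)\in B(ky_i,k\epsilon)$ for all $q\in U$. The maps $q\mapsto Q_k\lambda_iq$ are then $r+2$ disjoint handles in $Q_k\bs Q$.

Fix such a large $k$. The numbers $k^m$ and $(k+\ell)^m$ are coprime, so every sufficiently large $n$ is a sum of copies of them. Join the corresponding copies of $Q_k\bs Q$ and $Q_{k+\ell}\bs Q$ in a row, and take the switched action. By Lemma~\ref{l:connected}, it has the required properties.
\end{proof}

\begin{lemma}\label{l:rotor}
For each prime $p\mid d$ there is a finite transitive $E$--set $P_p$, with an automorphism $h_p$ of order $p$ and disjoint handles $\iota$ and $\iota_i$, for $i\in\Z/p$, such that
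\[
h_p\circ\iota_i=\iota_{i+1}\qquad\text{and}\qquad h_p\iota(q)\in\iota(q)A_t\quad(t\in S,\ q\in\Pi^{s_p}_t).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:conseq}, $\alpha=\varphi(\alpha_p)$ has order $p$, and hence so does its linear part. Let $\lambda$ be a large multiple of a vector in $\Lambda$ not fixed by this linear part. Then the subsets $U$ and $\alpha^i\lambda U$ of $Q$, for $i\in\Z/p$, are pairwise disjoint. For large $k$ their union injects into the finite group $P_p=Q/k\Lambda$. Let $\iota(q)$ and $\iota_i(q)$ be the images of $q$ and $\alpha^i\lambda q$, and let $h_p$ be left multiplication by $\alpha$. If $q=\varphi(ba)\in\Pi^{s_p}_t$, then $\alpha q=q\,(a^{-1}\alpha_pa)$, because $\alpha_p$ commutes with $b$. Since $a^{-1}\alpha_pa\in A_t$, the lemma follows.
\end{proof}

We call $\iota$ the \emph{pivot} of $P_p$ and $\iota_i$ its $i$th \emph{arm}. A join involving the pivot of $P_p$ will always be given type $s_p$.

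\subsection{The nonuniform lattices}\label{ss:nonuniform}

Fix a real number $v>0$ and a prime $p\mid d$. From now on, joins have type $s_p$ unless they involve the pivot of some $P_{p'}$ with $p'\ne p$. Let $F$ be a finite transitive $E$--set with three disjoint handles, and put $c=|F|+|P_p|$. By Lemma~\ref{l:filler}, there is an $N$ such that for every $n\ge N$ some transitive $E$--set with $n-|P_p|$ elements has two disjoint handles. Choose $k\ge1$ with $|A|vp^k>ck+N$. By expanding the positive number $|A|vp^k-ck-N/(p-1)$ in base $p$, with no upper bound on the first digit, we find integers $n_j\ge N$ such that
\begin{equation}\label{e:digits}
|A|\,v\,p^k=ck+\sum_{j\ge1}n_jp^{-j}.
\end{equation}

We define finite $E$--sets $Y_j$, for $j\ge0$. Each comes with some joins, one further handle called its \emph{top}, and an action of a group $H_j$ of order $p^{k+j}$ which fixes the top pointwise.

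The set $Y_0$ consists of $k$ copies of $F$ joined in a row, and $k$ copies of $P_p$, each joined by its pivot to a different copy of $F$. Its top is an unused handle of the last copy of $F$. The $i$th factor of $H_0=(\Z/p)^k$ acts by powers of $h_p$ on the $i$th copy of $P_p$, and trivially elsewhere.

For $j\ge1$, the set $Y_j$ has $n_j$ elements. It consists of a copy of $P_p$ and a transitive $E$--set with two disjoint handles. One of these two is joined to the pivot, and the other is the top. The group $H_j=H_{j-1}\times\Z/p$ acts on $Y_j$ through its last factor, by powers of $h_p$ on $P_p$ and trivially on the other piece.

Let $H=\bigcup_jH_j$. Write $H=H_j\times H^j$, where $H^j$ is the direct sum of the factors added after stage $j$, so that $H^{j-1}=\Z/p\times H^j$. Then $H$ acts faithfully, by automorphisms, on the $E$--set
\[
X=\coprod_{j\ge0}\ Y_j\times H^j,
\]
the action on $Y_j\times H^j$ being the product action of $H_j\times H^j$. Give each $Y_j\times\{z\}$ the joins of $Y_j$. In addition, for $j\ge1$, $i\in\Z/p$ and $z\in H^j$, join the top of $Y_{j-1}\times\{(i,z)\}$ to the $i$th arm in $Y_j\times\{z\}$.

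Every piece is connected by joins to $Y_j\times\{0\}$ for all large $j$, so the switched action is transitive. The joins which do not involve a pivot are permuted by $H$. Those which do involve a pivot satisfy the condition of Lemma~\ref{l:criterion}, by Lemma~\ref{l:rotor}. So $H$ consists of symmetries. The stabiliser of a point of $Y_j\times H^j$ lies in the finite group $H_j$. Fix $x_0\in Y_0\times\{0\}$, and let $\G=\G(H)$. By Theorem~\ref{t:lift} and~\eqref{e:digits}, $\G$ is discrete and
\[
\mu(\G\bs G)=\frac1{|A|}\sum_{j\ge0}\frac{|Y_j|}{|H_j|}=v .
\]
As $H\bs X$ is infinite, $\G$ is a nonuniform lattice. It maps onto the infinite elementary abelian group $H$, so it is not finitely generated.

\subsection{The uniform lattices}\label{ss:uniform}

Fix $j\ge1$, and let $X_j=\coprod_{i\le j}Y_i\times(H^i\cap H_j)$. This finite $H_j$--invariant subset of $X$ consists of $Y_j\times\{0\}$ and everything attached below it. We keep all the joins within $X_j$, so that the top of $Y_j\times\{0\}$ is now unused. Form the $E$--set
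\[
Z_j=X_j\ \sqcup\ F_j\ \sqcup\ \coprod_{p'\mid d}P_{p'},
\]
where $p'$ runs over the primes dividing $d$. Here $F_j$ is a transitive $E$--set with one handle for each $p'$ and three further handles, all disjoint. By Lemma~\ref{l:filler} we may choose $F_j$ so that
\[
|Z_j|=|H_j|\,d^{\,l}\qquad\text{for some integer $l=l(j)\ge0$.}
\]
Join $F_j$ to the pivot of each of the new copies of $P_{p'}$, and to the top of $Y_j\times\{0\}$. In $Z_j\times\Z$, use the two remaining handles to join $F_j\times\{i\}$ to $F_j\times\{i+1\}$, in the same way for every $i$. The switched action on $Z_j\times\Z$ is transitive. We take $(x_0,0)$ as base point.

By Lemmas~\ref{l:criterion} and~\ref{l:rotor}, the group
\[
H_j\times(V\rtimes\Z),\qquad\text{where }V=\prod_{p'\mid d}(\Z/p')^{\Z},
\]
acts faithfully on $Z_j\times\Z$ by symmetries, as follows. The group $H_j$ acts simultaneously on all the sets $X_j\times\{i\}$. A sequence $(a_i)\in(\Z/p')^\Z$ acts by $h_{p'}^{a_i}$ on the new copy $P_{p'}\times\{i\}$. These elements fix all other points. The factor $\Z$ acts by translation.

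Let $T$ denote the shift on sequences. For $r\ge0$, the kernel of $(T-1)^r$ in $(\Z/p')^\Z$ is shift-invariant. It has order $(p')^r$, since any $r$ consecutive terms extend uniquely to an element of it. If $b=\prod(p')^{r(p')}$ divides a power of $d$, let $V_b\le V$ be the product of the kernels of the $(T-1)^{r(p')}$. Then $|V_b|=b$, and $V_b\le V_{b'}$ whenever $b\mid b'$. For $n\ge1$ define
\[
\G_{j,n,b}=\G\bigl(H_j\times(V_b\rtimes n\Z)\bigr).
\]
The group $n\Z$ commutes with the switching and acts freely with $n|Z_j|$ orbits. By Theorem~\ref{t:lift}, $\G(n\Z)$ is a uniform lattice contained in $E$, of covolume $n|Z_j|/|A|$, and it has index $|H_j|\,b$ in $\G_{j,n,b}$. So $\G_{j,n,b}$ is a uniform lattice commensurable with $W$, and
\begin{equation}\label{e:covol}
\mu(\G_{j,n,b}\bs G)=\frac{d^{\,l}}{|A|}\cdot\frac nb .
\end{equation}
Projection to the translations gives surjections $\chi:\G_{j,n,b}\to n\Z$. For fixed $j$ these are compatible with inclusions.

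\begin{lemma}\label{l:close}
If $r<j$, then $\G_{j,n,b}[r]=\G[r]$, and $\chi$ vanishes on every $g\in\G_{j,n,b}$ with $g(1)\in E(r)$.
\end{lemma}

\begin{proof}
Identify $X_j$ with $X_j\times\{0\}$, and let $X'\subset X_j$ be the union of the copies of $Y_i$ with $i<j$. The set $X'$ is $H_j$--invariant. The switchings of $X$ and of $Z_j\times\Z$ agree on $X'$, and map it into $X_j$. Since $\Pi^sS\subseteq U$, the points $x\tau_t$, $x\tau_tt$ and $x*t$ always lie in the piece containing $x$ or in a piece joined to it. So for $e\in E(r)$, all points visited in computing $x_0*e$ lie in $X'$. Hence $x_0*e$ is the same in both constructions. By~\eqref{e:k1} and~\eqref{e:k2}, so is $\kappa_h(x_0,e)$ for $h\in H_j$. The latter is unchanged when $h$ is multiplied by an element of $V_b$, as $V_b$ acts trivially on $X_j$.

Now consider an element $g=g_{h,f}$ of either lattice, with $f=g(1)\in E(r)$. Then $h(x_0)=x_0*f\in X_j$. For $\G$ this forces $h\in H_j$, and for $\G_{j,n,b}$ it forces $h\in H_j\times V_b$. Both statements follow from~\eqref{e:lift}.
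\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:towers}]
Fix $j$. For $u\in\cR$ write $u|A|/d^{\,l}=n/b$ in lowest terms. Then $b$ divides a power of $d$, and $\G_u=\G_{j,n,b}$ has covolume $u$ by~\eqref{e:covol}. Let $u'$ correspond to $n'/b'$. If $u/u'$ is an integer, then $n'\mid n$ and $b\mid b'$, so $\G_u\le\G_{u'}$. Conversely, if one lattice is contained in another, then the ratio of their covolumes is the index. The statement about towers follows from this and Lemma~\ref{l:necessary}.
\end{proof}

\subsection{Conclusion}\label{ss:conclusion}

Now let $(W,S)$ be arbitrary, with $G$ nondiscrete, so that $d>1$. Write it as a product, over $i$, of $k_i$ copies of $(W^{(i)},S^{(i)})$, where these systems are irreducible and pairwise non-isomorphic. Let $A^{(i)}$, $G^{(i)}$ and $d_i$ be the corresponding data. The set $\st(s)$ contains every component of $S$ other than that of $s$, so $A_s$ acts only on the component of $s$. Hence $D=\prod_id_i^{k_i}$ has the same prime divisors as $d$, and we may assume $d_1>1$. Moreover, by~\eqref{e:local}, the local permutations $\sigma(w)$ of an element of $G$ all permute the components in the same way, and the restriction of $\sigma(w)$ to a component depends only on the corresponding coordinate of $w$. Therefore
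\[
A=\prod_iA^{(i)}\wr\Sym(k_i),\qquad G=\prod_iG^{(i)}\wr\Sym(k_i).
\]
If $\G^{(i)}\le G^{(i)}$ are lattices of covolumes $v_i$, then by~\eqref{e:serre} the lattice $\prod_i\G^{(i)}\wr\Sym(k_i)$ has covolume $\prod_iv_i^{k_i}/k_i!$.

When $d_i=1$, take $\G^{(i)}=G^{(i)}$, which has covolume $1/|A^{(i)}|$. When $d_i>1$, take $\G^{(i)}$ from Section~\ref{ss:nonuniform}. Since $v_1$ is arbitrary, we can arrange that
\[
\G=\prod_i\G^{(i)}\wr\Sym(k_i)
\]
has the given covolume $v$. It is nonuniform. A subgroup of finite index maps onto $\G^{(1)}$, so $\G$ is not finitely generated.

For $j\ge1$ and $M\ge0$, let $\Delta_{j,M}$ be obtained from this product by replacing each $\G^{(i)}$ with $d_i>1$ by the lattice $\G^{(i)}_{j,1,b}$ of Section~\ref{ss:uniform}, where $b=d_i^{\,l+M}$ and $l$ is the exponent chosen there for this $i$ and $j$. By~\eqref{e:covol}, this factor has covolume $1/(|A^{(i)}|d_i^M)$. So $\Delta_{j,M}$ is a uniform lattice of covolume $1/(|A|D^M)$, commensurable with $W$, and $\Delta_{j,M}<\Delta_{j,M+1}$. Adding the values of $\chi$ on the $k_1$ coordinates in $G^{(1)}$ defines surjective homomorphisms $\Delta_{j,M}\to\Z$, compatible with these inclusions. Let $\Delta_{j,M,n}$ be the preimage of $n\Z$. Then
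\[
\mu(\Delta_{j,M,n}\bs G)=\frac{n}{|A|\,D^M}.
\]
Every element of $\cR$ has this form. With Lemma~\ref{l:necessary}, this proves part (1) of the Main Theorem.

Given a sequence $(u_j)$ in $\cR$, let $\G_j=\Delta_{j,M,n}$, with $M$ and $n$ chosen so that the covolume is $u_j$. Increasing $M$ gives a tower starting at $\G_j$, so part (3) holds. Every compact open subset of $G$ is a finite union of sets of the form $O\sigma$, where $O$ is a product of compact open subsets of the factors and $\sigma\in\prod_i\Sym(k_i)$. By Lemma~\ref{l:close}, for all large $j$ and all $M$, the group $\Delta_{j,M}$ meets $O\sigma$ exactly when $\G$ does, and the homomorphism to $\Z$ vanishes on $\Delta_{j,M}\cap O\sigma$. So for large $j$ the lattice $\G_j$ meets $O\sigma$ exactly when $\G$ does. Thus $\G_j\to\G$, and the Main Theorem is proved.

\subsection{Proof of Corollary~\ref{c:many}}

Fix $u\in\cR$. For large $M$ the number $n=u|A|D^M$ is an integer, and $\Delta_{1,M,n}$ has covolume $u$. By~\eqref{e:serre}, each vertex stabiliser of $\Delta_{1,M}$ has order at least $|A|D^M$. Being finite, it maps trivially to $\Z$, and so lies in $\Delta_{1,M,n}$. On the other hand, the finite subgroups of any one uniform lattice have bounded order, since they fix points of the CAT(0) complex $\Sigma$ (see~\cite[Chapter~12]{D}). So infinitely many isomorphism types occur as $M\to\infty$.

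\section{Examples}\label{s:examples}

\subsection{Two-dimensional examples}

Let $L$ be a graph without triangles, with every edge labelled by the same integer $m\ge2$. Then $A=\Aut(L)$, and $\Sigma$ is a complex of $2m$--gons in which each vertex has link $L$. The Main Theorem of~\cite{Th3} requires $m$ to be even. By our Main Theorem, if $G$ is nondiscrete then $\Vu(G)$ does not depend on $m$ at all. In the table below it is the set of positive elements of the group in the last column. For a projective plane over $\F_q$, the graph $L$ is the incidence graph, and $A_s$ is the group of perspectivities with a given centre or axis, which has order $q^2(q-1)$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c}
L&|A|&|A_s|&\frac1{|A|}\Z[\frac1d]\\ \hline
K_{q,q},\ q\ge3&2(q!)^2&(q-1)!&\frac1{q^2}\Z[\frac1{(q-1)!}]\\
\text{Petersen graph}&120&2&\frac1{15}\Z[\frac12]\\
\text{plane over }\F_2&336&4&\frac1{21}\Z[\frac12]\\
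\text{plane over }\F_8&2^{10}\cdot3^3\cdot7^2\cdot73&2^6\cdot7&\frac1{27\cdot73}\Z[\frac1{14}]
\end{array}
\]
In the last row, a field automorphism of order $3$ fixes an edge of $L$. So the restriction in~\cite[Theorem~2]{Th2} allows every power of $3$ in the denominators, whereas the largest power which occurs is $27$.

\subsection{Higher-dimensional examples}

Let $(m'_{ij})$ be the Coxeter matrix of any finite Coxeter group of rank $k\ge3$. Let $S$ be the set of nonzero proper subspaces of $\F_q^{k+1}$. For distinct $s,t\in S$ of dimensions $i$ and $j$, put $m_{st}=m'_{ij}$ if one contains the other, and $m_{st}=\infty$ otherwise. Then $\dim\Sigma=k$. A transvection fixing a hyperplane $s$ pointwise gives a nontrivial element of $A_s$, so the Main Theorem applies. Systems of this form appear in~\cite{Th3}, where halvability restricts the finite Coxeter group. Here it is arbitrary.

\subsection{Towers in a reducible example}

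Let $W'=\langle s,t,t'\mid s^2,\ t^2,\ t'^2,\ (tt')^2\rangle$, and let $G'$ be the automorphism group of its Davis complex. The only nontrivial label-preserving automorphism exchanges $t$ and $t'$, and it fixes the star of $s$. For $W=(W')^3$ we therefore have $G=G'\wr\Sym(3)$, $|A|=48$ and $d=2$. All the numbers $2^{-i}/3$ lie in $\cR$, so the following shows that irreducibility cannot be removed from Theorem~\ref{t:towers}.

\begin{proposition}
This group $G$ has no tower of uniform lattices $\G_0<\G_1<\cdots$ with $\mu(\G_i\bs G)=2^{-i}/3$ for all $i$.
\end{proposition}

\begin{proof}
Suppose there is such a tower, with union $\G_\infty$. Each step has index $2$, so every element of order $3$ in $\G_\infty$ lies in $\G_0$. By~\eqref{e:serre}, some $\zeta\in\G_0$ of order $3$ fixes a vertex, which after conjugation we take to be $(1,1,1)$. An element of order $3$ in $G'$ fixing a vertex would fix both frames at that vertex, contrary to Lemma~\ref{l:necessary}. So $\zeta$ permutes the three factors cyclically.

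Let $B_r$ be the ball of radius $r$ about $1$ in $W'$. For $g\in G'$ and $w\in W'$, let $\nu(g,w)$ be the distance from $w$ to the set of vertices moved by $g$. Choose $r\ge1$ such that only the identity of $\G_0$ fixes $B_r^3$ pointwise. Suppose $g=(g_1,g_2,g_3)\in\G_\infty$ fixes $B_r^3$ pointwise. Then $(g\zeta g^{-1})\zeta^{-1}$ lies in $\G_0$ and fixes $B_r^3$ pointwise, so $g$ commutes with $\zeta$. Hence the $g_i$ are conjugate by elements of $G'$ fixing $1$, and
\begin{equation}\label{e:equal}
\nu(g_1,1)=\nu(g_2,1)=\nu(g_3,1).
\end{equation}

Choose $c$ such that every vertex can be moved into $B_c^3$ by an element of $\G_0\cap(G')^3$. The covolumes tend to $0$, so vertex stabilisers in $\G_\infty$ are infinite. Thus some nontrivial $g\in\G_\infty$ fixes $B_{r+3c+1}^3$ pointwise. By~\eqref{e:equal} we have $g_1\ne1$, so there is a vertex $w$ with $\nu(g_1,w)=r+c+1$. Conjugate $g$ by an element of $\G_0\cap(G')^3$ which moves $(w,1,1)$ into $B_c^3$. The result $g'\in\G_\infty$ satisfies
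\[
r<\nu(g'_1,1)\le r+2c+1<\nu(g'_i,1)\qquad(i=2,3).
\]
So $g'$ fixes $B_r^3$ pointwise but violates~\eqref{e:equal}, a contradiction.
\end{proof}

\end{document}
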